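\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\homt}{\mathfrak{g}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}

\title[Typical loops in a multi-punctured plane]{An elementary proof that typical loops in a multi-punctured plane are nearly shortest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Arnold, Baryshnikov and Mileyko: a uniformly random polygon with short edges in a non-trivial free homotopy class of a multi-punctured plane is exponentially concentrated around the shortest loop of the class. In place of large deviation theory we compare two volumes, using the log-concavity of convolutions. The shortest loop is obtained by minimizing a convex function of finitely many variables, which also shows that it is unique and stable.
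\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Pulling a loop tight around finitely many points of the plane is a basic problem of computational geometry. Efficient algorithms for it and for related questions are known \cite{hs, clms, ekl}, and a proof that the tight loop is unique can be found in \cite{an}.

Arnold, Baryshnikov and Mileyko \cite{abm} discovered that the tight loop is also the typical one. Among the polygons in a given free homotopy class with $N$ edges, each shorter than $R/N$, those at distance at least $\delta$ from the shortest loop occupy a fraction at most $e^{-c\delta^2N+o(N)}$ of the volume. Their argument extends Mogulskii's theorem first to a random starting point and then to closed paths. It uses an analysis of the rate function, a change of measure, a maximal inequality and a local limit theorem, and it finds the shortest loop through the geometry of Hadamard spaces. We know of no other proof.

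The goal of this paper is to prove the same theorem without these tools. We never compute the rate function. If only every $k$-th vertex of a polygon is recorded, the remaining vertices fill a volume that is a product of values of one radial, decreasing, log-concave function. Such a product is largest when the recorded points are equally spaced and close together, and this is what favors short loops. To pass from length to distance we take two shortcuts, which bring any loop of the class into a fixed convex family of polygons. On that family the length is strongly convex. The outside results we need are Pr\'ekopa's theorem, the Arzel\`a--Ascoli theorem, and the description of loops in a graph by reduced walks.

Several ingredients are borrowed. Describing a homotopy class by crossings with vertical rays is standard \cite{clms}. Vertical shortcuts that lock the turning points of a path at obstacles are due to Efrat, Kobourov and Lubiw \cite{ekl}. Sliding crossing points to minimize length underlies the funnel algorithm (see \cite{hs, an}). Cutting a random walk into blocks is familiar from the proof of Mogulskii's theorem \cite[Section 5.1]{dz} and from \cite{abm}, and Lemma \ref{lem:chain} contains the usual exponential moment bound \cite{hoeffding}.

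Section \ref{sec:prelim} fixes the notation and states three lemmas. Section \ref{sec:main} states the theorem and the two estimates behind it. Proofs are collected in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Loops and polygons}
A \emph{loop} is a continuous map $\gamma:\R/\Z\to\R^2$, and $L(\gamma)$ is its length. The space of loops carries the uniform metric $\rho$, and closures of sets of loops refer to this metric. Length is lower semicontinuous \cite{bbi}. The \emph{Fr\'echet distance} is
$$
\hat\rho(\alpha,\beta)=\inf_{\varphi,\psi}\rho(\alpha\circ\varphi,\beta\circ\psi),
$$
where $\varphi,\psi$ are orientation preserving homeomorphisms of the circle. It satisfies the triangle inequality, and $\hat\rho\le\rho$. Allowing weakly monotone changes of parameter does not affect it, because they are uniform limits of homeomorphisms. Loops at Fr\'echet distance zero are regarded as the same \emph{free loop}.

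The \emph{polygon} $[y_1,\ldots,y_q]$ is the loop that runs through these points in cyclic order, traversing each edge at constant speed in time $1/q$. Vertices may repeat, and their indices are read cyclically. The polygon is \emph{inscribed} in $\gamma$ if $y_j=\gamma(t_j)$ for some $t_1\le\cdots\le t_q\le t_1+1$. In that case it is no longer than $\gamma$.

\begin{lem}
\label{lem:shortcut}
If a polygon $P$ is inscribed in a loop $\gamma$ of finite length, then
$$
\hat\rho(\gamma,P)^2\le\tfrac12L(\gamma)\big(L(\gamma)-L(P)\big).
$$
\end{lem}

\subsection{Loops in a punctured plane}
Let $Z\subset\R^2$ be a finite set of punctures and $X=\R^2\setminus Z$. We fix a non-trivial free homotopy class $\homt$ of loops in $X$, and put $\ell=\inf_{\gamma\in\homt}L(\gamma)$. The set $\homt$ is open, as a straight-line homotopy shows.

Rotate the plane so that no two punctures lie on the same vertical line. The vertical lines through the punctures divide the plane into open \emph{strips}, two of which are half-planes. Let $w>0$ be a lower bound for the widths of the strips. Each puncture divides its line into two open rays, which we call \emph{gates}. Let $H$ be the graph whose vertices are the strips and whose edges are the gates, each gate joining the two strips it separates.

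A loop in $X$ is \emph{regular} if it meets the gates at finitely many times and changes strip at each of them. The strips and gates that it visits form a closed walk in $H$, its \emph{itinerary}.

\begin{lem}
\label{lem:gates}
There is a closed walk $W$ in $H$ through gates $e_1,\ldots,e_q$, with $q\ge2$ and $e_j\ne e_{j+1}$ for all $j\in\Z/q\Z$, such that:
\begin{enumerate}
\item every regular loop with itinerary $W$ belongs to $\homt$;
\item every $\gamma\in\cl\homt$ has an inscribed polygon $[p_1,\ldots,p_q]$ with $p_j\in\cl{e_j}$.
\end{enumerate}
\end{lem}

\subsection{Random polygons}
Fix $R>\ell$. We write $N=n+1$ and $h=R/N$ throughout. For $x=(x_0,\ldots,x_n)\in\R^{2N}$ let $\Phi_n(x)=[x_0,\ldots,x_n]$, started at $x_0$, and put $x_N=x_0$. Following \cite{abm}, define
$$
G_n=\{x\in\R^{2N}:\ \Phi_n(x)\in\homt,\ \|x_{i+1}-x_i\|<h\text{ for }0\le i<N\}.
$$
The loops $\Phi_n(x)$, $x\in G_n$, are $R$-Lipschitz. Being non-contractible, they stay within distance $R$ of $Z$, so they all lie in one closed disk $D$ that does not depend on $n$. Thus $G_n$ is open and bounded, and we shall see that it is non-empty for large $n$. Let $\nu_n$ be the image under $\Phi_n$ of the uniform probability measure on $G_n$.

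Let $B\subset\R^2$ be the open disk of radius $h$ about the origin, and let $k\ge2$. The $k$-fold convolution $\mathbf 1_B^{*k}(y)$ is the volume in $\R^{2(k-1)}$ of the set of chains that lead from $0$ to $y$ in $k$ steps shorter than $h$. It depends only on $\|y\|$, so we write $\mathbf 1_B^{*k}(y)=f(\|y\|)$. The function $f$ is positive on $[0,kh)$ and zero from $kh$ on.

A function $g\ge0$ is \emph{log-concave} if $g((1-\tau)u+\tau v)\ge g(u)^{1-\tau}g(v)^\tau$ for all $u,v$ and $0<\tau<1$. Pr\'ekopa's theorem \cite{prekopa} says that a convolution of integrable log-concave functions on $\R^d$ is log-concave.

\begin{lem}
\label{lem:chain}
The function $f$ is log-concave and non-increasing, and for $0<s<t$
$$
f(t)\le ek^2\exp\Big(-\frac{t(t-s)}{2kh^2}\Big)f(s).
$$
\end{lem}

\section{Typical loops in $\homt$}
\label{sec:main}

We first identify the shortest loop and show that loops of nearly the same length are close to it.

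\begin{prp}
\label{prp:stability}
The minimum of $L$ on $\cl\homt$ equals $\ell$. It is attained at a polygon $\gamma^*$ with corners in $Z$, and every $\gamma\in\cl\homt$ with $L(\gamma)\le R$ satisfies
$$
\hat\rho(\gamma,\gamma^*)^2\le C\,L(\gamma)\big(L(\gamma)-\ell\big),
\qquad\text{where } C=2\big(1+\sqrt q\,R/w\big)^2.
$$
In particular, $\gamma^*$ is the only shortest free loop in $\cl\homt$.
\end{prp}

We can now state the main theorem of \cite{abm}, with an explicit constant.

\begin{thm}
\label{thm:main}
Let $c=1/(4CR^2)$ and $\Gamma_\delta=\{\gamma\in\homt:\hat\rho(\gamma,\gamma^*)\ge\delta\}$. For all $\delta>0$,
$$
\limsup_{n\to\infty}\frac1n\log\nu_n(\Gamma_\delta)\le-c\delta^2.
$$
\end{thm}

This is \cite[Theorem 4]{abm}. Pushing $\nu_n$ forward to the space of free loops gives the equivalent form \cite[Theorem 3]{abm}. The theorem follows from Proposition \ref{prp:stability} together with the next estimate, which says that long loops are rare.

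\begin{prp}
\label{prp:volume}
Let $a>\ell$, and let $\Gamma$ be a Borel set of loops such that $L(\gamma)>a$ for all $\gamma\in\cl\Gamma$. Then
$$
\limsup_{n\to\infty}\frac1n\log\nu_n(\Gamma)\le-\frac{a(a-\ell)}{2R^2}.
$$
\end{prp}

\section{Proofs}
\label{sec:proofs}

\subsection{Preliminary results}

\begin{proof}[Proof of Lemma \ref{lem:shortcut}]
Let $\alpha$ be the arc of $\gamma$ between consecutive vertices $u,v$ of $P$. Parametrize it on $[0,1]$ with constant speed $\lambda=L(\alpha)$. Since $\|\alpha(t)-u\|\le t\lambda$ and $\|\alpha(t)-v\|\le(1-t)\lambda$,
\begin{align*}
\|\alpha(t)-(1-t)u-tv\|^2
&=(1-t)\|\alpha(t)-u\|^2+t\|\alpha(t)-v\|^2-t(1-t)\|u-v\|^2\\
&\le t(1-t)\big(\lambda^2-\|u-v\|^2\big)\le\tfrac12\lambda\big(\lambda-\|u-v\|\big).
\end{align*}
Here $\lambda\le L(\gamma)$, and $\lambda-\|u-v\|$ is one of the non-negative terms that add up to $L(\gamma)-L(P)$. Matching every arc with its chord in this way proves the lemma.
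\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gates}]
Regular loops with the same itinerary are freely homotopic in $X$. Indeed, we may reparametrize them to cross the gates simultaneously, and then the straight-line homotopy avoids $Z$ because gates and strips are convex.

Draw $H$ in $X$ as a chain of ovals, one around each puncture, with each vertex in its strip and each edge crossing its own gate once and no other gate. This chain is a deformation retract of $X$. By the previous paragraph, a regular loop is freely homotopic to its itinerary, viewed as a loop in $H$.

In a graph, a non-trivial free homotopy class contains exactly one closed walk without backtracking, up to a cyclic shift. Every closed walk in the class reduces to this one by successively deleting backtracks (see \cite[Section 1.A]{hatcher} for background). Let $W$ be the walk that corresponds to $\homt$. Every edge of $H$ has distinct ends, so $q\ge2$ and $e_j\ne e_{j+1}$. Part (1) is now clear. Moreover, a regular loop in $\homt$ crosses $e_1,\ldots,e_q$ in this cyclic order, possibly with other crossings in between, so it satisfies (2).

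Polygons in $X$ with no vertex on a gate are regular, and hence regular loops are dense in $\cl\homt$. Property (2) passes to uniform limits, since the $q$ marked times converge along a subsequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
By Pr\'ekopa's theorem $\mathbf 1_B^{*k}$ is log-concave. It is also even, so $f$ is log-concave and non-increasing. Put $A=\pi h^2$. The function $\mathbf 1_B^{*k}$ has integral $A^k$ and is supported in a disk of area $k^2A$. Therefore $f(0)\ge A^{k-1}/k^2$.

We may assume $t<kh$. Take $y$ with $\|y\|=t$, and put $\theta=y/(kh^2)$ and $g(x)=e^{\langle\theta,x\rangle}\mathbf 1_B(x)$. Then $\|g\|_\infty\le e$, and
$$
\|g\|_1=\int_B\cosh\langle\theta,x\rangle\,dx\le Ae^{h^2\|\theta\|^2/2}.
$$
Consequently,
$$
f(t)=e^{-\langle\theta,y\rangle}g^{*k}(y)\le e^{-\langle\theta,y\rangle}\|g\|_\infty\|g\|_1^{k-1}
\le eA^{k-1}e^{-t^2/(2kh^2)}\le ek^2e^{-t^2/(2kh^2)}f(0).
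$$
Log-concavity gives $f(s)\ge f(0)^{1-s/t}f(t)^{s/t}$. Thus $f(t)/f(s)\le(f(t)/f(0))^{1-s/t}$, and the result follows.
\end{proof}

\subsection{The shortest loop}

\begin{proof}[Proof of Proposition \ref{prp:stability}]
Let $z_j$ be the puncture from which the gate $e_j$ issues. Call the index $j$ \emph{pinned} if $z_j=z_{j-1}$ or $z_j=z_{j+1}$. If $j$ is not pinned, then $e_{j-1}$ and $e_{j+1}$ lie strictly on opposite sides of the line containing $e_j$. Hence the index of a rightmost gate of $W$ is pinned. Define the closed convex set
$$
Y=Y_1\times\cdots\times Y_q,\qquad
Y_j=\begin{cases}\{z_j\}&\text{if $j$ is pinned},\\ \cl{e_j}&\text{otherwise}.\end{cases}
$$
On $Y$ consider the convex function $F(y)=\sum_j\|y_{j+1}-y_j\|$. At least one vertex is fixed, so $F$ has compact sublevel sets and attains its minimum at some $y^*$. Let $\gamma^*=[y_1^*,\ldots,y_q^*]$. A vertex $y^*_j\notin Z$ is free to slide both ways along its gate, so it lies on the segment between its neighbors. Thus all corners of $\gamma^*$ are in $Z$.

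Move each $y_j^*$ slightly into $e_j$, and move the midpoint of each edge slightly into the strip that $W$ traverses between $e_j$ and $e_{j+1}$. The resulting $2q$-gon has itinerary $W$, so it belongs to $\homt$. Such polygons approach $\gamma^*$ uniformly and in length. Therefore $\gamma^*\in\cl\homt$ and $L(\gamma^*)\ge\ell$.

Now take any $\gamma\in\cl\homt$, and let $P=[p_1,\ldots,p_q]$ be the inscribed polygon from Lemma \ref{lem:gates}. Put $y_j=z_j$ if $j$ is pinned and $y_j=p_j$ otherwise. Then $y\in Y$, and the polygon $Q=[y_1,\ldots,y_q]$ is inscribed in $P$. To see this, note that the pinned indices form runs of two or more consecutive indices with a common puncture. Within such a run, an edge of $P$ joins the two opposite rays from that puncture and so passes through it. We use one such moment of $P$ for all the indices of the run. It follows that
\begin{equation}
\label{eq:lengths}
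L(\gamma)\ge L(P)\ge L(Q)\ge L(\gamma^*).
\end{equation}
Hence $\gamma^*$ minimizes length on $\cl\homt$, and $L(\gamma^*)=\ell$.

Suppose that $L:=L(\gamma)\le R$. By \eqref{eq:lengths} and Lemma \ref{lem:shortcut},
\begin{equation}
\label{eq:two}
\hat\rho(\gamma,P)^2\le\tfrac12L(L-\ell),\qquad
\hat\rho(P,Q)^2\le\tfrac12L(L-\ell).
\end{equation}
It remains to compare $Q$ with $\gamma^*$. For $0\le\tau\le1$ let $\phi(\tau)=F(y^*+\tau(y-y^*))$; by convexity $\phi\le L$. The vertices move vertically as $\tau$ varies, so the $j$-th edge vector has the form $(d_j,\,s_j+\tau\Delta_j)$. If $z_j=z_{j+1}$, this edge vanishes identically and $\Delta_j=0$. Otherwise $|d_j|\ge w$, and its length $\lambda_j(\tau)\le L$ is smooth with $\lambda_j''=d_j^2\Delta_j^2/\lambda_j^3$. Thus $R^2L\,\phi''\ge w^2\sum_j\Delta_j^2$. Since $\phi'(0)\ge0$ by minimality, Taylor's formula gives
$$
\frac{w^2}{2}\sum_j\Delta_j^2\le R^2L\big(\phi(1)-\phi(0)\big)\le R^2L(L-\ell).
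$$
The polygons $Q$ and $\gamma^*$ share a pinned vertex, so $\|y_i-y_i^*\|\le\sum_j|\Delta_j|$ for every $i$. Hence
\begin{equation}
\label{eq:three}
\rho(Q,\gamma^*)^2\le q\sum_j\Delta_j^2\le\frac{2qR^2}{w^2}L(L-\ell).
\end{equation}
The triangle inequality, applied to \eqref{eq:two} and \eqref{eq:three}, completes the proof.
\end{proof}

\subsection{Comparison of volumes}

\begin{proof}[Proof of Proposition \ref{prp:volume}]
Let $N$ be large. Put $k=\lfloor\sqrt N\rfloor$ and write $N=mk+r$ with $0\le r<k$. The \emph{skeleton} of $x\in\R^{2N}$ consists of the vertices $x_{jk}$, $0\le j<m$, and the leftover vertices $x_i$, $mk\le i<N$. It has $M=m+r=O(\sqrt N)$ points. Let
$$
t_j=\|x_{jk}-x_{(j-1)k}\|,\qquad j=1,\ldots,m.
$$
Fix a skeleton whose $r$ leftover edges are shorter than $h$. The ways of choosing the other vertices so that all edges are shorter than $h$ then form a set of volume exactly $\prod_jf(t_j)$. We use this formula twice.

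\smallskip
\emph{Upper bound.}
Let $E_n=\{x\in G_n:\Phi_n(x)\in\Gamma\}$. We claim that $\sum_jt_j\ge a$ on $E_n$ for all large $n$. If not, then along a sequence of values of $n$ there are points of $E_n$ with $\sum_jt_j<a$. By the Arzel\`a--Ascoli theorem, a subsequence of the corresponding loops converges to some $\gamma\in\cl\Gamma$. Interpolate each of these loops linearly between the times $0,k/N,\ldots,mk/N,1$. The new loop is within $kh$ of the old one and has length at most $a+kh$. Since $kh\to0$, lower semicontinuity gives $L(\gamma)\le a$, a contradiction.

On $E_n$, Lemma \ref{lem:chain} therefore gives $\prod_jf(t_j)\le f(\frac1m\sum_jt_j)^m\le f(a/m)^m$. All skeleton points lie in $D$, so
\begin{equation}
\label{eq:upper}
\vol(E_n)\le\operatorname{area}(D)^M f(a/m)^m.
\end{equation}

\smallskip
\emph{Lower bound.}
Fix $b$ with $\ell<b<\min\{a,R\}$, and a constant speed loop $\sigma\in\homt$ with $L(\sigma)<b$. Place $x_{jk}$ within $N^{-2}$ of $\sigma(j/m)$ for $0\le j<m$, and place the leftover vertices within $N^{-2}$ of $\sigma(0)=\sigma(1)$. For large $N$ the leftover edges are shorter than $h$, and $t_j\le L(\sigma)/m+2N^{-2}\le b/m$.

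Complete such a skeleton in any way with edges shorter than $h$. Both $\Phi_n(x)$ and $\sigma$ are $R$-Lipschitz, and for $0\le j\le m$ the time $j/m$ lies in $[jk/N,(j+1)k/N]$. Comparing the loops with $x_{jk}$ and $\sigma(j/m)$ on this interval gives $\rho(\Phi_n(x),\sigma)\le2kh+N^{-2}$. Since $\homt$ is open, all completions belong to $G_n$ once $N$ is large. Hence
\begin{equation}
\label{eq:lower}
\vol(G_n)\ge(\pi N^{-4})^M f(b/m)^m.
\end{equation}
The right side is positive for large $N$, because $mkh\to R>b$.

\smallskip
Divide \eqref{eq:upper} by \eqref{eq:lower} and apply Lemma \ref{lem:chain} with $s=b/m$ and $t=a/m$. Since $mkh^2\le R^2/N$, we obtain
$$
\nu_n(\Gamma)\le\Big(\frac{\operatorname{area}(D)N^4}{\pi}\Big)^M(ek^2)^m
\exp\Big(-\frac{a(a-b)}{2R^2}N\Big).
$$
The factors in front of the exponential are $e^{O(\sqrt N\log N)}$. Take logarithms, divide by $n$, let $n\to\infty$, and then let $b\downarrow\ell$.
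\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma=\{\gamma\in\Gamma_\delta:L(\gamma)\le R\}$, so that $\nu_n(\Gamma)=\nu_n(\Gamma_\delta)$. Every $\gamma\in\cl\Gamma$ lies in $\cl\homt$ and satisfies $L(\gamma)\le R$ and $\hat\rho(\gamma,\gamma^*)\ge\delta$. By Proposition \ref{prp:stability}, $L(\gamma)(L(\gamma)-\ell)\ge\delta^2/C$. Define $a>\ell$ by $a(a-\ell)=\delta^2/(2C)$. Then $L>a$ on $\cl\Gamma$, and Proposition \ref{prp:volume} gives the bound $-\delta^2/(4CR^2)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The concentration theorem comes down to two convexity statements: the volume of chains is log-concave in their displacement, and the length of a polygon is strongly convex in the heights at which it crosses the gates. The full large deviation principle and the sampling results of \cite{abm} are not needed for it, and we have not reproved them.

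The argument also settles two points left implicit in the arXiv version of \cite{abm}. First, the passage from distance to length is made there through a point of the loop that is far from the image of $\gamma^*$. A loop that doubles back along an edge of $\gamma^*$ need not have such a point, and Proposition \ref{prp:stability} covers these loops as well. Second, we never assume that $\ell>0$. Classes that wind around a single puncture, for which $\gamma^*$ is constant, are therefore included.

\end{document}
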